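\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{ques*}{Questions}
\newtheorem{assertion}{Assertion}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}[1]{\langle #1\rangle}

\title{Compact Lie groups with the isovariant Borsuk-Ulam property}
\author{Claude}
\date{Autonomous unpublished manuscript}

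\begin{document}
\maketitle

\begin{abstract}
An isovariant map $V\to W$ between representations of a compact Lie group forces one dimension inequality for each pair of subgroups $H\lhd K$ of prime index. We prove the converse, up to a bounded error, for every compact Lie group: these inequalities hold if and only if there is a single representation $U$ such that $nV$ maps isovariantly to $nW\oplus U$ for all $n$. We apply this to Wasserman's question of which groups satisfy the isovariant Borsuk-Ulam theorem. They are exactly the groups whose identity component is a torus and whose component group satisfies an explicit condition on induced characters. In particular, tori are the only connected ones.
\end{abstract}

\section{Introduction}
Throughout, $G$ is a compact Lie group with identity component $G_0$. Subgroups are closed, representations are orthogonal and finite-dimensional unless stated otherwise, and maps are continuous. A $G$-map $f$ is \emph{isovariant} if $G_{f(x)}=G_x$ for all $x$.

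The Borsuk-Ulam theorem has an equivariant and an isovariant form. Nagasaki \cite{N5} completed the list of groups for which the equivariant form holds: they are the elementary abelian $p$-groups and the tori. The isovariant form holds much more widely.

\begin{theorem*}[Wasserman \cite{Wa}]
Let $G$ be solvable. If there is an isovariant map $V\to W$ between $G$-representations, then
\begin{equation}\label{e1}
\dim V-\dim V^G\le \dim W-\dim W^G.
\end{equation}
\end{theorem*}

A group for which (\ref{e1}) follows from the existence of an isovariant map is called a \emph{Borsuk-Ulam group}. For arbitrary $G$, an isovariant map $V\to W$ restricts to $K/H$-isovariant maps $V^H\to W^H$. It therefore implies the following condition:
\begin{equation}\tag{BU}
\begin{gathered}
\dim V^H-\dim V^K\le \dim W^H-\dim W^K\\
\text{whenever $H\lhd K\le G$ and $[K:H]$ is prime.}
\end{gathered}
\end{equation}
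The subject has been guided by two problems; see \cite{Wa}, \cite[Problem A]{N2} and \cite{N3}.

\begin{ques*}
Which compact Lie groups are Borsuk-Ulam groups? To what extent does (BU) guarantee an isovariant map?
\end{ques*}

On the first question, Wasserman showed that Borsuk-Ulam groups are closed under quotients and extensions, and gave a sufficient condition in terms of the primes dividing the orders of elements. Nagasaki and Ushitaki \cite{NU} treated $\mathrm{PSL}(2,q)$, and Sumi \cite{S1,S2} treated further finite simple groups. For general $G$, Nagasaki proved a weak version \cite{N1}. He later showed that (\ref{e1}) holds once its left side is multiplied by a positive constant, and estimated the best such constant $c_G$; see \cite{N4}. As far as we know, the published literature decides no non-abelian connected group. On the second question, Nagasaki \cite{N3} constructed isovariant maps for abelian $p$-groups and for cyclic groups of order $p^aq^b$ or $pqr$.

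Our first result says that, for every compact Lie group, (BU) is the only obstruction up to a bounded error.

\begin{theorem}\label{tA}
For representations $V$ and $W$ of a compact Lie group $G$, the following are equivalent.
\begin{enumerate}
\item The pair $(V,W)$ satisfies {\rm (BU)}.
\item There is a representation $U$ such that, for every $n\ge1$, there is an isovariant map $nV\to nW\oplus U$.
\item There are isovariant maps $nV\to nW\oplus U_n$, $n\ge 1$, with $\dim U_n=o(n)$.
\end{enumerate}
\end{theorem}

This makes the first question an algebraic one, and leads to the following answer. We write $\rho_\Gamma$ for the regular character of a finite group $\Gamma$.

\begin{theorem}\label{tB}
A compact Lie group $G$ is a Borsuk-Ulam group if and only if both of the following hold.
\begin{enumerate}
\item[{\rm (a)}] $G_0$ is a torus.
\item[{\rm (b)}] For $\Gamma=G/G_0$, the character $\rho_\Gamma-1_\Gamma$ is a non-negative rational combination of characters $\Ind_K^\Gamma\theta$, where $K\le\Gamma$ and $\theta$ is a linear character of $K$ of prime order.
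\end{enumerate}
\end{theorem}

\begin{corollary}
A connected compact Lie group is a Borsuk-Ulam group if and only if it is a torus. For every $G\ne1$, the constant $c_G$ is the infimum of
\[(\dim W-\dim W^G)/(\dim V-\dim V^G)\]
over all pairs satisfying {\rm (BU)} with $V\ne V^G$.
\end{corollary}

The first statement is a special case of Theorem \ref{tB}. The second follows from Theorem \ref{tA} by letting $n\to\infty$. Finite groups of Lie type over large fields behave in the opposite way to their compact forms.

\begin{proposition}\label{pLie}
For each irreducible root system $\Phi$ there is a number $q_0$ with the following property. Let $\mathbf G$ be a simply connected simple algebraic group of type $\Phi$ defined over $\bF_q$, where $q\ge q_0$, and where $5\nmid q$ if $\Phi=E_8$. Then $\mathbf G(\bF_q)$ and its quotients are Borsuk-Ulam groups.
\end{proposition}

\begin{remark}
We do not decide whether every finite group satisfies (b). For a given group this is a finite system of linear inequalities, and by \cite{Wa} it would suffice to treat simple groups. If the order of $\theta$ is only required to exceed $1$, the statement is the Aramata-Brauer theorem \cite{Bra}.
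\end{remark}

\begin{remark}
The summand $U$ in Theorem \ref{tA} cannot be omitted. Let $G=A_5$, let $V$ be irreducible of dimension $4$, and let $W$ be a sum of irreducibles of dimensions $3$ and $5$. On the subgroups $1$, $C_2$, $C_3$, $C_5$, $C_2{}^2$, $S_3$, $D_5$, $A_4$ the function $\dim W^H-\dim V^H$ takes the values $4,2,0,2,1,0,1,-1$, so (BU) holds. But $A_4$ is an isotropy group of $V$ and $W^{A_4}=0$, so there is no isovariant map $nV\to nW$.
\end{remark}

Theorem \ref{tA} is proved in Sections 2--4, and Theorem \ref{tB} in Sections 5 and 6. Several ideas come from elsewhere. Section 2 uses the Burnside ring idempotents of Dress and tom Dieck. Section 3 uses the scanning maps of Segal and McDuff \cite{Mc}, and describes stable sections by unreduced suspensions as Klein and Williams do \cite{KW}. The auxiliary factor $Z$ in that section replaces the gap hypothesis of the Browder-Straus theorem \cite{Sc}. Lemma \ref{lKos} is a variant of a theorem of Rains \cite{Ra}. The use of linear inequalities as sufficient conditions for finite groups goes back to \cite{Wa,NU,S1}.

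\section{Reduction to a retraction of spheres}
For a pair $(V,W)$ put
\[d(H)=\dim W^H-\dim V^H,\]
so that (BU) reads $d(H)\ge d(K)$. For a representation $R$ we write $D(R)$ for the unit disc, $S^R$ for the one-point compactification, and $\Omega^RB$ for the $G$-space of based maps $S^R\to B$. A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

Compact smooth $G$-manifolds, with or without boundary, have finite equivariant triangulations \cite{Il}. In particular, $S^R$ is built from $S^{R^G}$ with cells $G/L\times D^j$, where $L\ne G$ is an isotropy group of $R$ and $j\le\dim R^L$.

The aim of this section is the following statement.

\begin{proposition}\label{pRet}
Suppose that {\rm (BU)} holds and that $d(H)\ge1$ for all $H$. Then there are a representation $U_0$, a finite based $G$-CW complex $X$ and based $G$-maps
\[S^{W\oplus U_0}\overset{\sigma}{\longrightarrow}S^{V\oplus U_0}\wedge X\overset{\tau}{\longrightarrow}S^{W\oplus U_0}\]
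such that $\tau\sigma$ is based $G$-homotopic to the identity.
\end{proposition}

We first extend (BU) to some pairs which are not normal.

\begin{lemma}\label{lSol}
Suppose that {\rm (BU)} holds. If $N\le L\le H\le G$, where $N\lhd H$ and $H/N$ is solvable, then $d(L)\ge d(H)$.
\end{lemma}

\begin{proof}
Condition (BU) passes to subgroups, and to quotients by taking fixed points. Multiply $L$ successively by the terms of the closed derived series of $H/N$. This reduces us to the case $H=AL$, with $A$ an abelian normal subgroup of $H$.

For suitable $m$, the finite group $A[m]=\{a\in A\mid a^m=1\}$ has the same fixed vectors in $V\oplus W$ as $A$. Then $d(AL)=d(A[m]L)$. Filtering $A[m]$ by characteristic subgroups, we may assume that $A$ is an elementary abelian $p$-group. Dividing by $A\cap L$, we may also assume that $H=A\rtimes L$.

For a character $\lambda$ of $A$, let $L_\lambda$ be its stabiliser in $L$. Let $M_\lambda$ be the $\lambda$-eigenspace in a complex $H$-representation $M$. Then
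\[\dim M^L-\dim M^H=\sum_{\lambda\ne1}\frac{\dim (M_\lambda)^{L_\lambda}}{[L:L_\lambda]},\]
and for $\lambda\neq1$ we have
\[\dim M^{L_\lambda\ker\lambda}-\dim M^{L_\lambda A}=\sum_{j=1}^{p-1}\dim (M_{\lambda^j})^{L_\lambda}.\]
Since $L_{\lambda^j}=L_\lambda$ for these $j$, we obtain
\[d(L)-d(H)=\frac1{p-1}\sum_{\lambda\ne1}\frac{d(L_\lambda\ker\lambda)-d(L_\lambda A)}{[L:L_\lambda]}.\]
The group $L_\lambda\ker\lambda$ is normal of index $p$ in $L_\lambda A$, so every term is non-negative.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lRes}
Let $R$ be an $H$-representation and $B$ a based $H$-space. Suppose that $B^L$ is $(k+\dim R^L-1)$-connected for each isotropy group $L\ne H$ of $R$. Then the restriction map $(\Omega^RB)^H\to\Omega^{R^H}(B^H)$ is $k$-connected.
\end{lemma}

\begin{proof}
Consider a lifting problem over $(D^i,\partial D^i)$ with $i\le k$. The obstruction on a cell $H/L\times D^j$ of $(S^R,S^{R^H})$ lies in $\pi_{i+j-1}(B^L)=0$.
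\end{proof}

Let $H^\infty$ be the smallest closed normal subgroup of $H$ with solvable quotient, and let $\bS$ be the sphere $G$-spectrum. We use three facts from \cite[\S5.11]{tD} and \cite[Chapter V]{LMS}.
\begin{itemize}
\item The map $H\mapsto H^\infty$ is continuous on the space of conjugacy classes of subgroups, with the topology given by the Hausdorff metric.
\item An element $e\in\pi_0^G(\bS)$ is determined by the degrees $\deg e^H$.
\item Every continuous $\{0,1\}$-valued function on that space which takes the same value on $H$ and on $H^\infty$ is the degree function of an idempotent of $\pi_0^G(\bS)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{pRet}]
Put $R=V\oplus W$ and $k(H)=\dim R^{H^\infty}$. The function $H\mapsto\dim R^H$ is locally constant, hence so is $k$. Thus $1=\sum_ke_k$ in $\pi_0^G(\bS)$, where the $e_k$ are orthogonal idempotents and $\deg e_k^H=1$ exactly when $k(H)=k$.

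If $L\le H$, then $L^\infty\le H^\infty$, so $k(L)\ge k(H)$. If equality holds, then $R^{L^\infty}=R^{H^\infty}$, and hence $R^L=R^{LH^\infty}$. Lemma \ref{lSol} now gives
\begin{equation}\label{e2}
d(L)\ge d(H)\quad\text{if $L\le H$ and $k(L)=k(H)$.}
\end{equation}

Let $\cF_k$ be the family $\{H\mid k(H)\ge k\}$, with universal space $E\cF_k$. Let $E_k$ be the mapping cone of $(E\cF_{k+1})_+\to(E\cF_k)_+$. Then $E_k^H\simeq S^0$ if $k(H)=k$, and $E_k^H$ is contractible otherwise. The maps of $G$-spectra
\[E_k\to e_kE_k\leftarrow e_k(E\cF_k)_+\to e_k\bS\]
are equivalences on all geometric fixed points, hence are equivalences. It follows that $\bigvee_kE_k\wedge E_k$ is stably equivalent to $\bS$.

Put $X=\bigvee_k\Omega^V(S^W\wedge E_k)\wedge E_k$, where the loop spaces and then $X$ are replaced by $G$-CW approximations. Evaluation gives a $G$-map
\[\kappa:S^V\wedge X\to S^W\wedge\bigvee\nolimits_kE_k\wedge E_k.\]
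Fix $H$, and write $v=\dim V^H$, $w=\dim W^H$ and $k=k(H)$. We claim that $\kappa^H$ is $w$-connected.

Only the $k$-th wedge summands have non-contractible $H$-fixed sets. For $L\le H$, the space $(S^W\wedge E_k)^L$ is contractible if $k(L)\ne k$. If $k(L)=k$, it is $(d(H)+\dim V^L-1)$-connected by (\ref{e2}). By Lemma \ref{lRes}, the map
\[\bigl(\Omega^V(S^W\wedge E_k)\bigr)^H\to\Omega^v\bigl((S^W\wedge E_k)^H\bigr)\simeq\Omega^vS^w\]
is $(w-v)$-connected. So its $v$-fold suspension is $w$-connected. The evaluation map $\Sigma^v\Omega^vS^w\to S^w$ is also $w$-connected, since its source is $(w-1)$-connected and it is onto on $\pi_w$. The claim follows.

Consequently the mapping cone $C$ of $\kappa$ has $(\dim W^H)$-connected $H$-fixed set for every $H$. Cell by cell, every based $G$-map $S^{W\oplus U}\to S^U\wedge C$ is null-homotopic, for every representation $U$. Hence the stable map $S^V\wedge X\to S^W$ given by $\kappa$ has a stable right inverse. This right inverse factors through $S^V\wedge X'$ for a finite subcomplex $X'$ of $X$. Replace $X$ by $X'$. Both stable maps, and the homotopy from their composite to the identity, are then realised after suspension by some representation $U_0$.
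\end{proof}

\section{Approximately isovariant maps}
\begin{definition*}
Let $A$ and $Y$ be compact $G$-subsets of representations. A $G$-map $f:A\to Y$ is \emph{$\ep$-isovariant} if $|ga-a|<\ep$ for all $a\in A$ and $g\in G_{f(a)}$.
\end{definition*}

For such a map, compactness of $G\times A$ gives a number $\eta\in(0,1]$ such that
\begin{equation}\label{e3}
|gf(a)-f(a)|<\eta\ \Longrightarrow\ |ga-a|<\ep .
\end{equation}

\begin{proposition}\label{pApp}
Suppose that {\rm (BU)} holds and that $d(H)\ge1$ for all $H$. Then there is a compact $G$-subset $Z$ of a representation, with $0\in Z$, such that for every $\ep>0$ there is an $\ep$-isovariant map $D(V)\times Z\to D(W)\times Z$.
\end{proposition}

The point is that the same $Z$ occurs on both sides and does not depend on $\ep$.

It suffices to prove the proposition for $V\oplus U_0$ and $W\oplus U_0$. Indeed, we can then replace $Z$ by $D(U_0)\times Z$, using
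\[\tfrac12\bigl(D(V)\times D(U_0)\bigr)\subset D(V\oplus U_0),\qquad D(W\oplus U_0)\subset D(W)\times D(U_0).\]
So for the rest of this section we assume given $\sigma:S^W\to S^V\wedge X$ and $\tau:S^V\wedge X\to S^W$ with $\tau\sigma\simeq\mathrm{id}$.

We begin by constructing $Z$. Let $\cL$ be the set of pointwise stabilisers of subsets of $V\oplus W$. It is closed under intersection and conjugation. Its members are the isotropy groups of a large multiple of $V\oplus W$, so they form finitely many conjugacy classes. Choose representatives $L_1,\dots,L_r$, numbered so that $L_j$ is conjugate to a proper subgroup of $L_i$ only if $j>i$. Put
\[c=\dim V+r(\dim G+1),\qquad \nu_i=4^ic .\]

Let $Q_i=N_G(L_i)/L_i$ act freely on a $\nu_i$-connected Stiefel manifold. Triangulate this manifold equivariantly, and let $K_i$ be the union of the cells $Q_i\times D^k$ with $k\le\nu_i$. Then $K_i$ is $(\nu_i-1)$-connected. The space
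\[Z_i=G\times_{N_G(L_i)}K_i\]
has the single orbit type $(L_i)$, and $Z_i^{L_i}=K_i$. It lies in a compact smooth $G$-manifold, so it embeds in a representation by the Mostow-Palais theorem. Hence so does its cone $CZ_i$, with the vertex at $0$. Define
\[Z=CZ_1\times\dots\times CZ_r,\qquad A=D(V)\times Z,\qquad Y=D(W)\times Z .\]

\begin{lemma}\label{lCell}
There is an integer $m$ such that, for every $\delta>0$, there is a filtration $\emptyset=A_0\subset\dots\subset A_m=A$ of the following kind. Each $A_{t+1}$ is obtained from $A_t$ by attaching finitely many cells $G/L\times D^k$. For each cell, $L$ is conjugate to some $L_i$, we have $k\le2\nu_i-1$, and the image of $\{L\}\times D^k$ in $A$ has diameter less than $\delta$.
\end{lemma}

\begin{proof}
The cone $CZ_j$ consists of its vertex and of cells $G/L_j\times D^k$ with $k\le\nu_j+1$. So $A$ is built by attaching, one after another, finitely many pieces $M\times D^e$ along $M\times\partial D^e$. Here, for some $J\subset\{1,\dots,r\}$,
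\[M=D(V)\times\prod_{j\in J}G/L_j,\qquad e\le\sum_{j\in J}(\nu_j+1).\]

Triangulate $M$ equivariantly. Each equivariant simplex has a cross-section whose isotropy group is constant over the interior \cite{Il}. Subdividing $M/G$ and $D^e$ therefore gives cells as small as we wish. We attach them in order of dimension, so that the number of stages does not depend on $\delta$.

If a cell has isotropy group $L$, then $L$ is an isotropy group of $M$. Thus $L$ is conjugate to some $L_i$, and $j\le i$ for all $j\in J$. Therefore
\[k\le\dim M+e\le c+\nu_1+\dots+\nu_i<\tfrac43\nu_i\le2\nu_i-1.\qedhere\]
\end{proof}

For $a\in A$ and $\ep>0$ put
\[Y(a,\ep)=\{y\in Y\mid |ga-a|<\ep\text{ for all }g\in G_y\}.\]
This set is open, because its complement is the projection of a compact subset of $G\times Y$. We have $gY(a,\ep)=Y(ga,\ep)$ and
\begin{equation}\label{e4}
Y(a,\ep)\subset Y(a',\ep+2|a-a'|).
\end{equation}
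A $G$-map $f:A\to Y$ is $\ep$-isovariant exactly when $f(a)\in Y(a,\ep)$ for all $a$.

\begin{lemma}\label{lConn}
If $L\le G_a$ and $L$ is conjugate to $L_i$, then $Y(a,\ep)^L$ is $(\nu_i-1)$-connected.
\end{lemma}

\begin{proof}
Write $Y^L=Y'\times CK$, where $K=Z_i^L\cong K_i$. The product $Y'$ of the remaining factors is contractible. A point $y\in Y^L$ whose $CK$-coordinate is not $0$ has $G_y=L$, and so lies in $Y(a,\ep)$. Hence
\[Y(a,\ep)^L=\bigl(Y'\times(CK\smallsetminus0)\bigr)\cup(O\times CK)\]
for an open subset $O$ of $Y'$. This union of two open sets is the homotopy pushout of $K\leftarrow O\times K\to O$, that is, the join $O*K$. It is at least as highly connected as $K$, even if $O$ is empty.
\end{proof}

For $B\subset Y$, let $SB$ be the unreduced suspension. Its points are written $[y,t]$ and its poles $\mathbf 0$ and $\mathbf 1$, with $\mathbf 0$ as base point. Let $\cP(B)$ be the space of paths in $\Omega^W(S^W\wedge SB)$ from the constant map to the map $w\mapsto w\wedge\mathbf 1$. Define
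\[\iota:B\to\cP(B),\qquad\iota(y)(t)(w)=w\wedge[y,t].\]
We give $S^W\wedge SB$ the topology induced from $S^W\wedge SY$, so that $\cP(B)$ is a subspace of the $G$-space $\cP(Y)$. The quotient topology gives the same equivariant homotopy type, as one sees by pushing neighbourhoods of the poles and of $\infty$ into these points.

\begin{lemma}\label{lFreu}
Let $B=Y(a,\ep)$, and let $L\le G_a$ be conjugate to $L_i$. Then $\iota:B^L\to\cP(B)^L$ is $(2\nu_i-1)$-connected.
\end{lemma}

\begin{proof}
By Lemma \ref{lConn}, $SB^L$ is $\nu_i$-connected. By the Freudenthal theorem, the composite
\[SB^L\to\bigl(\Omega^W(S^W\wedge SB)\bigr)^L\to\Omega^{W^L}(S^{W^L}\wedge SB^L)\]
is $(2\nu_i+1)$-connected.

An isotropy group $L'\ne L$ of the $L$-representation $W$ belongs to $\cL$, and is conjugate to some $L_j$ with $j>i$. By Lemma \ref{lConn}, $(S^W\wedge SB)^{L'}$ is $(\nu_j+\dim W^{L'})$-connected. Since $\nu_j\ge4\nu_i$, Lemma \ref{lRes} shows that the second map above is $(2\nu_i+2)$-connected. So the first is $(2\nu_i+1)$-connected, and it induces a $2\nu_i$-connected map on the spaces of paths between the poles.

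Finally, the map from $B^L$ to the space of paths in $SB^L$ from $\mathbf 0$ to $\mathbf 1$ is $(2\nu_i-1)$-connected, again by the Freudenthal theorem.
\end{proof}

The retraction of Section 2 solves our problem with $\cP(Y)$ in place of $Y$.

\begin{lemma}\label{lScan}
For $0<\delta<1$ there is a $G$-map $\Psi:A\to\cP(Y)$ such that $\Psi(a)\in\cP(Y(a,2\delta))$ for all $a$.
\end{lemma}

\begin{proof}
For $x\in D(V)$ and $0\le t\le1$, define $c_{x,t}:S^V\to S^V$ by
\[c_{x,t}(v)=\frac{v-tx}{1-t+t\delta-t|v-tx|}\]
where the denominator is positive, and by $\infty$ elsewhere. This is continuous in $(x,t,v)$ and equivariant in $(x,v)$. The map $c_{x,0}$ is the identity, and $c_{x,1}$ collapses the complement of the open $\delta$-ball about $x$. After composing $\sigma$ with a similar collapse of $S^W$, we may assume that $\sigma(w)$ is the base point whenever $|w|\ge1$.

Put $\Theta_x=\tau\circ(c_{x,1}\wedge\mathrm{id})\circ\sigma:S^W\to S^W$. The maps $c_{x,t}$ and the homotopy $\tau\sigma\simeq\mathrm{id}$ give based homotopies $\Theta_{x,t}$ from $\Theta_x$ to the identity. They depend continuously and equivariantly on $x$. Let $\Psi(x,z)$ be the concatenation of the paths
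\[t\mapsto\bigl(w\mapsto\Theta_x(w)\wedge[(w,z),t]\bigr),\qquad t\mapsto\bigl(w\mapsto\Theta_{x,t}(w)\wedge\mathbf 1\bigr).\]
In the first path the value is the base point for $|w|\ge1$.

Suppose that $\Theta_x(w)\ne\infty$. Then $\sigma(w)=v\wedge b$, where $b\in X$ is not the base point and $|v-x|<\delta$. Since $\sigma$ is equivariant, $G_w$ fixes $v$. So every element of $G_{(w,z)}$ fixes $z$ and moves $x$ by less than $2\delta$. This says that $(w,z)\in Y((x,z),2\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pApp}]
Take the filtration of Lemma \ref{lCell} and the map $\Psi$ of Lemma \ref{lScan}, and put $\ep_t=(2+4t)\delta$. We construct inductively a $G$-map $f:A_t\to Y$ and a $G$-homotopy from $\Psi|_{A_t}$ to $\iota f$. We require that, for each $a\in A_t$, the point $f(a)$ lies in $Y(a,\ep_t)$ and the track of $a$ lies in $\cP(Y(a,\ep_t))$.

Consider a cell $G/L\times D^k$ attached to $A_t$. Let $a_0$ be the image of the centre of $\{L\}\times D^k$, and put $B=Y(a_0,\ep_t+2\delta)$. By (\ref{e4}) and equivariance, $\Psi$ maps $\{L\}\times D^k$ into $\cP(B)^L$. For the same reasons, on the boundary of this disc, $f$ takes values in $B^L$ and the homotopy takes values in $\cP(B)^L$.

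By Lemmas \ref{lCell} and \ref{lFreu}, the map $\iota:B^L\to\cP(B)^L$ is $k$-connected. So $f$ and the homotopy extend over $D^k$ with values in $B^L$ and $\cP(B)^L$. We extend them equivariantly over the cell. By (\ref{e4}), $B\subset Y(a,\ep_{t+1})$ for every $a$ in the image of the disc. This completes the induction.

The resulting map $f:A\to Y$ is $(2+4m)\delta$-isovariant, and $m$ does not depend on $\delta$.
\end{proof}

\section{Construction of isovariant maps}
We now combine infinitely many approximately isovariant maps, one for each scale, into a single isovariant map.

\begin{proposition}\label{pEx}
Let $Z$ be a compact $G$-subset of a representation $U_1$, with $0\in Z$. Suppose that there are $\ep$-isovariant maps $D(V)\times Z\to D(W)\times Z$ for all $\ep>0$. Put $b=2\dim V$. Then for every $n\ge1$ there is an isovariant map
\[nV\to nW\oplus\operatorname{End}(V)\oplus b(V\oplus U_1).\]
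\end{proposition}

\begin{proof}
Since $nV$ is $G$-homeomorphic to its open unit ball, it suffices to define the map on $D(nV)$. Put $\eta_0=\delta_1=1$. For $m\ge1$, set
\[\ep_m=\min\{\eta_{m-1}/2,\ (2^mn)^{-1/2}\},\]
choose an $\ep_m$-isovariant map $f_m:D(V)\times Z\to D(W)\times Z$, let $\eta_m$ be as in (\ref{e3}) for this map, and put $\delta_{m+1}=\delta_m\eta_m/8$. Then
\begin{equation}\label{e5}
\sum_{l>m}\delta_l\le\delta_m\eta_m/4 .
\end{equation}
Choose continuous functions $\lambda_m:\bR\to[0,1]$ and $\mu_m:\bR\to[0,2^{-m}]$ such that
\begin{itemize}
\item $\lambda_m(s)=0$ for $s\le2^{-m}$, and $\lambda_m(s)=1$ for $s\ge2^{1-m}$;
\item $\mu_m(s)>0$ exactly when $2^{-m}<s<2^{2-m}$.
\end{itemize}

Let $x=(x^1,\dots,x^n)\in D(nV)$, and extend the indices by $x^{m+n}=x^m$. Let $\xi\in\operatorname{End}(V)$ be the symmetric operator
\[\xi(v)=\sum_{i=1}^n\langle x^i,v\rangle x^i .\]
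Its eigenvalues lie in $[0,1]$. Starting from $z_0=0$, define for $m\ge1$
\[y_m=\lambda_m(\xi)x^m,\qquad(w_m,z_m)=f_m(y_m,z_{m-1}),\qquad\beta_m=\operatorname{tr}\mu_m(\xi).\]
All these are continuous equivariant functions of $x$. Each eigenvalue of $\xi$ contributes to at most two of the numbers $\beta_m$, so at most $b$ of them are non-zero. Put
\begin{align*}
F_i&=\sum_{m\equiv i\ (\mathrm{mod}\ n)}\delta_mw_m\in W&&(1\le i\le n),\\
R_j&=\sum_{m\ge1}m^{-j}\beta_m\,(x^m,z_{m+n-1})\in V\oplus U_1&&(0\le j<b).
\end{align*}
The series converge uniformly. Hence $F(x)=((F_i),\xi,(R_j))$ is a $G$-map.

Let $K=G_{F(x)}$, and suppose that $K$ does not fix $x$. Since $K$ commutes with $\xi$, the operator $\xi$ preserves $V^K$ and $(V^K)^\perp$. Let $s$ be its largest eigenvalue on $(V^K)^\perp$, with unit eigenvector $e\in(V^K)^\perp$. Some $x^i$ is not in $V^K$, so $s>0$. Choose $m\ge1$ with $2^{-m}<s\le2^{1-m}$.

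\begin{assertion}
$K$ fixes $x^m$ and $z_{m+n-1}$, and it fixes $w_l$ for all $l<m$.
\end{assertion}

For $g\in K$, the relations $gR_j-R_j=0$, $0\le j<b$, form a Vandermonde system with at most $b$ non-zero terms. So $g$ fixes $(x^l,z_{l+n-1})$ whenever $\beta_l>0$. This applies to $l=m$, because $\mu_m(s)>0$. For $l<m$ we have $s\le2^{-l}$, so $\lambda_l(\xi)$ vanishes on $(V^K)^\perp$ and $y_l\in V^K$. By equivariance and induction on $l$, the group $K$ fixes $(w_l,z_l)$.

\begin{assertion}
For $g\in K$ and $m\le l\le m+n-1$, we have $|gy_l-y_l|<\ep_l$.
\end{assertion}

Consider the sum $F_i$ which contains $\delta_lw_l$. Its earlier terms have index less than $m$, so they are fixed by $g$. The whole sum is also fixed by $g$. Thus (\ref{e5}) gives $|gw_l-w_l|\le\eta_l/2$. If moreover $|gz_l-z_l|<\eta_l/2$, then (\ref{e3}) for $f_l$ gives
\[|gy_l-y_l|<\ep_l,\qquad|gz_{l-1}-z_{l-1}|<\ep_l\le\eta_{l-1}/2 .\]
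Since $g$ fixes $z_{m+n-1}$, Assertion 2 follows by downward induction on $l$.

Now $\sum_{l=m}^{m+n-1}\langle x^l,e\rangle^2=s$, so $\langle x^l,e\rangle^2\ge s/n$ for some $l$ in this range. We have $l\ne m$, because $x^m\in V^K$. Therefore $\lambda_l(s)=1$, and
\[|\langle y_l,e\rangle|=|\langle x^l,e\rangle|\ge(s/n)^{1/2}>(2^ln)^{-1/2}\ge\ep_l .\]
On the other hand, $\int_Kgy_l\,dg$ is orthogonal to $e$, so Assertion 2 gives $|\langle y_l,e\rangle|<\ep_l$. This contradiction shows that $K=G_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Assume (1). Adding trivial summands to $W$, we may arrange that $d(H)\ge1$ for all $H$. Propositions \ref{pApp} and \ref{pEx} then give (2) for the enlarged $W$. Deleting the added trivial summands from the target does not change isotropy groups, so (2) holds for $W$ itself.

Clearly (2) implies (3). If (3) holds, then (BU) for the pair $(nV,nW\oplus U_n)$ gives $n(d(H)-d(K))+\dim U_n\ge0$. Letting $n\to\infty$, we obtain (1).
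\end{proof}

\section{The case of a non-abelian identity component}
In this section we prove that condition (a) of Theorem \ref{tB} is necessary.

\begin{proposition}\label{pNon}
If $G_0$ is not a torus, then $G$ is not a Borsuk-Ulam group.
\end{proposition}

For a virtual representation $\alpha\in RO(G)$ with character $\chi_\alpha$, we write $\dim\alpha^K=\int_K\chi_\alpha$. Let $\psi^p$ be the Adams operation on $RO(G)$, so that $\chi_{\psi^p\alpha}(g)=\chi_\alpha(g^p)$. Let $E=[\mathfrak g,\mathfrak g]$ be the semisimple part of the adjoint representation. Then $E\ne0$ and $E^G=0$.

By Jordan's theorem there is a number $J$ such that every finite subgroup of $G$ has an abelian normal subgroup of index at most $J$. Throughout this section, $p$ denotes a prime with
\begin{equation}\label{e6}
p>\max\{J,\ 2(\dim G)^2\}.
\end{equation}

For $K\le G$, choose a maximal torus $T$ of $K_0$ and a system of positive roots. Let $S\le K$ be the subgroup preserving both. Then $S\cap K_0=T$ and $SK_0=K$. The sum of the positive coroots is a homomorphism $\gamma:S^1\to T$ whose image is central in $S$.

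\begin{lemma}\label{lKos}
$\dim(\psi^pE)^K=\dim(\psi^pE)^S$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the sum of the positive root spaces of $K_0$, and let $M$ be a complex $K$-representation. By Kostant's theorem \cite{Ko}, the $T$-fixed part of $H^j(\mathfrak n;M)$ is $M^{K_0}$ for $j=0$ and is zero for $j>0$. Taking the Euler characteristic of the $S$-fixed part of the cochain complex, we get
\[\int_K\chi_M=\sum_j(-1)^j\int_S\chi_M\,\chi_{\Lambda^j\mathfrak n^*}.\]
By linearity this holds for $\psi^pE$ as well.

Replace the variable $s\in S$ by $s\gamma(t)$ and average over $t\in S^1$. The function $\chi_E(s^p\gamma(t)^p)$ is a Laurent polynomial in $t^p$. A positive root takes on $\gamma$ the value twice its height. So for $j>0$, the function $\chi_{\Lambda^j\mathfrak n^*}(s\gamma(t))$ involves only powers $t^{-a}$ with $0<a\le2(\dim G)^2<p$. Hence only the term $j=0$ survives.
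\end{proof}

Let $F\le G$ be finite. Since $p>J$, its Sylow $p$-subgroup $P$ is normal and abelian, and $F=P\rtimes Q$ by the Schur-Zassenhaus theorem. Put $F'=P^pQ$, where $P^p=\{x^p\mid x\in P\}$.

\begin{lemma}\label{lFin}
$\dim(\psi^pE)^F=\dim E^{F'}$.
\end{lemma}

\begin{proof}
For $y\in Q$ we have $P=C_P(y)\times[P,y]$. If $c\in C_P(y)$ and $u\in[P,y]$, then $cuy$ is conjugate to $cy$. So the mean of $\chi_E(x^p)$ over $x\in Py$ is the mean of $\chi_E$ over $C_P(y)^p\,y^p$. Now $C_P(y)^p=C_{P^p}(y^p)$. By the same conjugacy argument, this is the mean of $\chi_E$ over $P^py^p$. Finally, $y\mapsto y^p$ permutes $Q$.
\end{proof}

\begin{lemma}\label{lAd}
Let $H\lhd K\le G$ have prime index $\ell$, and put $m(\alpha)=\dim\alpha^H-\dim\alpha^K$.
\begin{enumerate}
\item $m(\psi^pE)\ge0$.
\item If $\ell\ne p$, then $m(\psi^pE)\ge m(E)$.
\item $\dim(\psi^pE)^G\ge1$.
\end{enumerate}
\end{lemma}

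\begin{proof}
Since $H_0=K_0$, the subgroup which plays the role of $S$ for $H$ is $S\cap H$. The class of the extension $S$ in $H^2(S/T;T)$ is killed by $|S/T|$, so there is a finite subgroup $F\le S$ with $FT=S$. Write $\psi^pE$ as a difference of two representations. Enlarge $F$ by a characteristic finite subgroup of $T$, so that $F\cap T$ and $T$ have the same fixed vectors in both. Then $F$ has the same fixed vectors in them as $S$, and $F\cap H$ the same as $S\cap H$.

Write $F=P\rtimes Q$ as above. We have $FH=K$, and $F\cap H=(P\cap H)\rtimes(Q\cap H)$. Put $F''=(P\cap H)^p(Q\cap H)\le F'$. Lemmas \ref{lKos} and \ref{lFin} give
\[m(\psi^pE)=\dim E^{F''}-\dim E^{F'}\ge0.\]
This proves (1).

If $\ell\ne p$, then $P\le H$, so $F'H=K$ and $E^H\cap E^{F'}=E^K$. Hence the inclusion $E^H\subset E^{F''}$ induces an injection $E^H/E^K\to E^{F''}/E^{F'}$. This proves (2).

Making the same choices for $K=G$, we get $\dim(\psi^pE)^G=\dim E^{F'}\ge\dim E^S$. The derivative of $\gamma$ gives a non-zero vector of $E^S$, and (3) follows.
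\end{proof}

\begin{proof}[Proof of Proposition \ref{pNon}]
Let $N=\dim E+1$, and choose distinct primes $p_1,\dots,p_N$ satisfying (\ref{e6}). Write
\[\alpha=\psi^{p_1}E+\dots+\psi^{p_N}E-(N-1)E\in RO(G)\]
as $W-V$. For a pair $H\lhd K$ of prime index $\ell$, at most one $p_i$ equals $\ell$. Lemma \ref{lAd} therefore gives $m(\alpha)\ge0$, so $(V,W)$ satisfies (BU). On the other hand,
\[\dim\alpha=\dim E<N\le\dim\alpha^G.\]
By Theorem \ref{tA} there are isovariant maps $nV\to nW\oplus U$ for all $n$, with $U$ fixed. They violate (\ref{e1}) as soon as $n>\dim U$.
\end{proof}

\section{The case of finite groups}
\begin{proposition}\label{pFark}
A finite group $\Gamma$ is a Borsuk-Ulam group if and only if it satisfies condition {\rm (b)} of Theorem \ref{tB}.
\end{proposition}

\begin{proof}
For $H\lhd K\le\Gamma$ of prime index $\ell$, put
\[\omega_{H,K}=\Ind_H^\Gamma1-\Ind_K^\Gamma1=\sum_{j=1}^{\ell-1}\Ind_K^\Gamma\theta^j,\]
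where $\theta$ is a linear character of $K$ with kernel $H$. For $\alpha=W-V$, condition (BU) says that $\langle\chi_\alpha,\omega_{H,K}\rangle\ge0$ for all such pairs. Inequality (\ref{e1}) says that $\langle\chi_\alpha,\rho_\Gamma-1_\Gamma\rangle\ge0$.

By Theorem \ref{tA}, $\Gamma$ is a Borsuk-Ulam group exactly when the former inequalities imply the latter on $RO(\Gamma)$. A real-valued virtual character is determined by its inner products with the $\chi_\alpha$. So by Farkas' lemma, this happens exactly when $\rho_\Gamma-1_\Gamma$ is a non-negative rational combination of the $\omega_{H,K}$. Such a combination has the form required in (b). Conversely, averaging an expression as in (b) over the Galois group replaces each $\Ind_K^\Gamma\theta$ by $\omega_{H,K}/(\ell-1)$.
\end{proof}

The next proof applies Wasserman's condition on primes modulo the centres of Levi subgroups.

\begin{proof}[Proof of Proposition \ref{pLie}]
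Let $\Gamma=\mathbf G(\bF_q)$, in characteristic $p$. Suppose that $(V,W)$ satisfies (BU). Let $\chi$ be the character of $W-V$, and put $\phi=\chi(1)-\chi$. The mean of $\phi$ over a subgroup $B$ is $h(B)=d(1)-d(B)$. By (BU), $0\le h(B')\le h(B)$ whenever $B'\le B$ and $B$ is abelian. We must show that $h(\Gamma)\ge0$.

Let $x=su$ be the Jordan decomposition of $x\in\Gamma$, and let $\mathbf L$ be the centraliser of $s$ in $\mathbf G$. This is connected reductive, and its root system $\Phi_{\mathbf L}$ has a base which is a proper subset of an extended base of $\Phi$ \cite[\S\S2.11, 2.15]{Hu}. Hence the torsion subgroup of $\bZ\Phi/\bZ\Phi_{\mathbf L}$ is cyclic, of order $c$ equal to the greatest common divisor of the coefficients of the omitted nodes. Thus $c\le6$, with equality only for $E_8$.

Let $\mathbf T$ be the identity component of $Z(\mathbf L)$, and let $\mathbf M$ be its centraliser. Put $B_0=Z(\mathbf M)\cap\Gamma$, and let $B$ be the abelian group $\gr{x}B_0$. The roots of $\mathbf M$ lie in the rational span of $\Phi_{\mathbf L}$, so $s^c\in B_0$. Therefore every prime factor of $m=[B:B_0]$ divides $cp$. There are at most three such primes, and by our hypothesis on $E_8$ their reciprocals sum to at most $41/42$.

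Let $B^*$ be the set of elements of $B$ which generate $B/B_0$. For $e\mid m$, let $B_e$ be the subgroup of index $e$ containing $B_0$. With $\mu$ the M\"obius function,
\begin{equation}\label{e7}
\sum_{y\in B^*}\phi(y)=|B|\sum_{e\mid m}\frac{\mu(e)}{e}\,h(B_e)\ge\frac{|B|\,h(B)}{42}.
\end{equation}
Here the term with three prime factors, if present, is dominated by a term with two.

Let $\Pi(x)$ be the set of $y\in B^*$ whose semisimple part $y_s$ has centraliser $\mathbf L$. Each such $y$ gives the same $\mathbf L$, $B_0$ and $B$ as $x$, so the sets $\Pi(x)$ partition $\Gamma$. For $y\in B^*$, a root of $\mathbf M$ is trivial on $y_s$ exactly when it is trivial on $s$. So $\Pi(x)$ is obtained from $B^*$ by removing the subgroups
\[B^\beta=\{y\in B\mid\beta(y_s)=1\},\]
where $\beta$ runs over the roots which are non-trivial on $\mathbf T$.

Suppose that $k\beta$ is trivial on $\mathbf T(\bF_q)\le B_0$, where $k\ge1$. Then $k\beta|_{\mathbf T}=(\mathrm{Fr}-1)\zeta$ for a non-zero character $\zeta$ of $\mathbf T$. The Frobenius $\mathrm{Fr}$ acts on the character lattice as $q$ times an isometry. For given $\Phi$ there are only finitely many possibilities for this Euclidean lattice and for $\beta|_{\mathbf T}$. Hence $k\ge c'q$, and so $[B:B^\beta]\ge c'q$, where $c'>0$ depends only on $\Phi$.

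By inclusion and exclusion, the indicator function of $B^*\smallsetminus\Pi(x)$ is a signed sum of at most $C$ indicator functions of subgroups, each contained in some $B^\beta$. Here $C$ depends only on $\Phi$. So the sum of $\phi$ over $B^*\smallsetminus\Pi(x)$ is at most $C|B|h(B)/(c'q)$. If $q\ge42C/c'$, then (\ref{e7}) shows that $\phi$ has non-negative sum over every $\Pi(x)$. Thus $h(\Gamma)\ge0$. The statement on quotients follows by lifting representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $G$ be a Borsuk-Ulam group. Then (a) holds by Proposition \ref{pNon}. The quotient $G/G_0$ is also a Borsuk-Ulam group, so (b) holds by Proposition \ref{pFark}.

Conversely, assume (a) and (b), and let $V\to W$ be isovariant. Wasserman's theorem for the torus $G_0$ gives $d(1)\ge d(G_0)$. Proposition \ref{pFark}, applied to the $G/G_0$-isovariant map $V^{G_0}\to W^{G_0}$, gives $d(G_0)\ge d(G)$. Together these give (\ref{e1}).
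\end{proof}

\begin{thebibliography}{99}
\bibitem{Bra} R. Brauer, On the zeta-functions of algebraic number fields, Amer. J. Math. 69 (1947), 243--250.
\bibitem{tD} T. tom Dieck, \emph{Transformation Groups and Representation Theory}, Lecture Notes in Math. 766, Springer, 1979.
\bibitem{Hu} J. E. Humphreys, \emph{Conjugacy Classes in Semisimple Algebraic Groups}, Amer. Math. Soc., 1995.
\bibitem{Il} S. Illman, The equivariant triangulation theorem for actions of compact Lie groups, Math. Ann. 262 (1983), 487--501.
\bibitem{KW} J. R. Klein and B. Williams, Homotopical intersection theory, II: equivariance, Math. Z. 264 (2010), 849--880.
\bibitem{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, Ann. of Math. 74 (1961), 329--387.
\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant Stable Homotopy Theory}, Lecture Notes in Math. 1213, Springer, 1986.
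\bibitem{Mc} D. McDuff, Configuration spaces of positive and negative particles, Topology 14 (1975), 91--107.
\bibitem{N1} I. Nagasaki, The weak isovariant Borsuk-Ulam theorem for compact Lie groups, Arch. Math. 81 (2003), 348--359.
\bibitem{N2} I. Nagasaki, Remarks on isovariant maps for representations, RIMS K\^oky\^uroku 1343 (2003).
\bibitem{N3} I. Nagasaki, The converse of isovariant Borsuk-Ulam results for some abelian groups, Osaka J. Math. 43 (2006), 689--710.
\bibitem{N4} I. Nagasaki, Some results on the isovariant Borsuk-Ulam constants, RIMS K\^oky\^uroku 2016 (2017), 201--205.
\bibitem{N5} I. Nagasaki, Determination of compact Lie groups with the Borsuk-Ulam property, arXiv:2107.13158.
\bibitem{NU} I. Nagasaki and F. Ushitaki, On Borsuk-Ulam groups, RIMS K\^oky\^uroku 1816 (2012).
\bibitem{Ra} E. M. Rains, High powers of random elements of compact Lie groups, Probab. Theory Related Fields 107 (1997), 219--241.
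\bibitem{Sc} R. Schultz, Isovariant mappings of degree 1 and the Gap Hypothesis, Algebr. Geom. Topol. 6 (2006), 739--762.
\bibitem{S1} T. Sumi, A sufficient condition for a finite group to be a Borsuk-Ulam group, RIMS K\^oky\^uroku 2098 (2018).
\bibitem{S2} T. Sumi, Alternating groups and Borsuk-Ulam groups, RIMS K\^oky\^uroku 2135 (2019).
\bibitem{Wa} A. G. Wasserman, Isovariant maps and the Borsuk-Ulam theorem, Topology Appl. 38 (1991), 155--161.
\end{thebibliography}

\end{document}
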